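# How Many Marginal Regressions Does Variable Selection Take?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In sparse regression with a Gaussian design, marginal regression needs more observations than an exhaustive search does. Iterative methods, including the usual lasso solvers, repeat the marginal regression on a sequence of working responses. We determine exactly what the repetitions can buy. A procedure may compute $T$ adaptively chosen marginal regressions, inspect $s(p/s)^{o(1)}$ columns of the design, and do unlimited computation with the results. Here $s$ of the $p$ coefficients are nonzero. For coefficients of equal size and signal-to-noise ratio $\mathsf{snr}$, almost all relevant variables can be found when
$$(n-T)\,\frac{\mathsf{snr}}{1+\mathsf{snr}}+T\log(1+\mathsf{snr})$$
exceeds $2s\log(p/s)$ by a constant factor. When it falls short by a constant factor, almost none can. For a general coefficient distribution we find the limits of the optimal Hamming distance and the optimal squared error for every value of $T/n$. The results hold at all sparsity levels $1\ll s\ll p$ and use no complexity assumption. They also give the phase diagram for variable selection under every budget.

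## 1. Introduction

Consider the regression model
$$Y=X\beta+\sigma z,\tag{1.1}$$
where $X$ is $n\times p$, the entries of $X$ and $z$ are independent standard normals, and about $s\ll p$ coordinates of $\beta$ are nonzero. The *marginal regression* of a vector $u\in\mathbb R^n$ on the design is $X^Tu$. The simplest way to select variables is to threshold $X^TY$.

Genovese, Jin and Wasserman [9] asked whether the additional work done by the lasso is repaid. In their Gaussian model $n$ exceeds $s$ by a power of $p$, and they found that marginal regression, the lasso and the best possible procedure share one phase diagram. The question is harder when $n$ is of order $s\log(p/s)$. Suppose that the nonzero coefficients have equal size and $\|\beta\|\approx1$, and put
$$L=\log(p/s),\qquad \iota=\frac1{1+\sigma^2},\qquad C=\log\Big(1+\frac1{\sigma^2}\Big).$$
Marginal regression finds almost all relevant variables once $n$ exceeds $2sL/\iota$. An exhaustive search needs only $2sL/C$ observations [14]. No efficient method is known between these sample sizes, and there is evidence that the problem is hard there [1, 8].

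The operation $u\mapsto X^Tu$ is a natural unit of work. A gradient step for the lasso uses it once. So does a step of LARS, orthogonal matching pursuit, iterative thresholding or approximate message passing. With $n$ such operations one can read the whole design. The question of [9] therefore has a quantitative form: what is the smallest risk attainable with $T$ marginal regressions?

This paper answers that question to first order. For coefficients of equal size, the boundary between finding almost everything and finding almost nothing is the straight line
$$n\,\iota+T\,(C-\iota)=2s\log(p/s).\tag{1.2}$$
The first marginal regression is worth $n\iota/2$ nats. Each later one is worth $(C-\iota)/2$ nats, however it is chosen.

Section 2 states the result for an arbitrary coefficient distribution. Section 3 describes a procedure that attains the optimal risk and states the matching impossibility theorem. Section 4 redraws the phase diagram of [9] under a budget. Section 5 contains the proofs.

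Earlier work concerns the two ends of the range of $T$.

- With full access to $X$, Reeves, Xu and Zadik [14] proved an all-or-nothing transition at $2sL/C$ for binary coefficients, $s\le p^{1/2-c}$ and large signal-to-noise ratio. Luneau, Macris and Barbier [11] found the limiting squared error for finitely supported priors when $s/p=p^{-\lambda}$ and $\lambda<1/9$.
- Celentano, Montanari and Wu [6] showed that message passing is optimal among a class of first order methods, when the number of iterations is fixed and $n$ is proportional to $p$.
- Bandeira et al. [1] established the threshold for marginal regression and proved low-degree lower bounds for the associated testing problem.

Lower bounds for unrestricted adaptive matrix–vector products are known for eigenvectors and least squares [5, 15], where they give the order of the number of products. We know of no earlier exact trade-off that covers the whole range between an algorithmic and an information-theoretic threshold in regression.

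Our budget counts accesses to $X$, not arithmetic. The lower bound allows unlimited computation, and the matching procedure uses a combinatorial search when $T$ is proportional to $n$. We do not prove that the problem is hard for polynomial-time algorithms that read all of $X$.

*Notation.* We write $\|\cdot\|$ for the Euclidean or operator norm and $\|x\|_0$ for the number of nonzero coordinates. The vector $x_I$ agrees with $x$ on $I$ and vanishes elsewhere. For a subspace $V$, the projections onto $V$ and $V^\perp$ are $P_V$ and $P_V^\perp$. The density of $N(0,vI)$, on the space containing its argument, is $\phi_v$.

## 2. The Optimal Risk under a Budget

### 2.1 The model and the budget

Fix $\sigma>0$ and a distribution $\pi$ with $\pi(\{0\})=0$ and finite second moment. As in [9], the coefficients are random:
$$\beta_j=a_nB_j,\qquad B_j\stackrel{iid}{\sim}(1-\epsilon)\nu_0+\epsilon\pi,$$
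where $\nu_0$ is the point mass at zero, and $\beta$ is independent of $(X,z)$. Let $s=p\epsilon$, and let $S$ be the support of $\beta$. We assume that
$$s\to\infty,\qquad \epsilon\to0,\qquad sa_n^2\to1,\qquad \frac n{2sL}\to\delta\in(0,\infty).$$

A *procedure* is given $Y$. It may request at most $T$ marginal regressions $X^Tu$ and at most $D$ *fits* $X\gamma$, in any order. Each $u$ and $\gamma$ may be any measurable function of $Y$, the earlier answers and independent randomness. The procedure then reports $\hat\beta$. We assume that
$$T,D\to\infty,\qquad T/n\to t\in[0,1],\qquad \log(1+D/s)=o(L).\tag{2.1}$$
A column of $X$ is a fit. The class therefore contains every method that screens down to $s(p/s)^{o(1)}$ variables within its budget and then does anything at all with them.

Performance is measured by squared error and by the Hamming distance
$$H(\hat\beta,\beta)=\#\{j:\operatorname{sgn}\hat\beta_j\ne\operatorname{sgn}\beta_j\}.$$

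### 2.2 The main result

Let $q$ be the nonincreasing, right-continuous quantile function of $B^2$ under $B\sim\pi$. Define
$$w(x)=\sigma^2+\int_x^1q(u)\,du,\qquad \Phi_t(y)=t\log\frac1y+(1-t)(1-y).$$
Thus $w(x)$ is the residual variance after the largest fraction $x$ of the nonzero coefficients has been removed. It is continuous, convex and strictly decreasing.

> **Condition B** (Barrier). A point $x\in[0,1]$ is a barrier for $(\delta,t)$ if
> $$\delta\,\Phi_t\Big(\frac{w(x')}{w(x)}\Big)\le x'-x\qquad\text{for all }x'\in[x,1].$$

In units of $sL$, the right side is the entropy of the next group of variables. The left side will turn out to be the information available about that group.

The point $1$ is always a barrier, and the condition is closed in $(x,\delta,t)$. Hence there is a smallest barrier $x^*(\delta,t)$, and it is lower semicontinuous in $(\delta,t)$. It is nondecreasing in $\delta$, so for each $t$ it is continuous at all but countably many $\delta$.

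**Theorem 1.** *Suppose that $x^*(\cdot,t)$ is continuous at $\delta$, and write $x^*=x^*(\delta,t)$. Then*
$$\inf_{\hat\beta}\frac{E\,H(\hat\beta,\beta)}s\to1-x^*,\qquad \inf_{\hat\beta}E\|\hat\beta-\beta\|^2\to w(x^*)-\sigma^2,$$
*where the infima are over all procedures with budget (2.1). One sequence of procedures attains both limits.*

### 2.3 Three special cases

**Coefficients of equal size.** Here the transition is all-or-nothing.

**Corollary 2.1.** *Suppose that $|B|=1$ under $\pi$. If $\delta\{tC+(1-t)\iota\}>1$, both limits in Theorem 1 are $0$. If $\delta\{tC+(1-t)\iota\}<1$, both are $1$, which is the risk of $\hat\beta=0$. If $\delta\iota>1$, thresholding $X^TY$ already gives $E\,H(\hat\beta,\beta)=o(s)$.*

So there are three ranges of sample size.

- Above $2sL/\iota$, one marginal regression is enough.
- Below $2sL/C$, no number is enough.
- In between, the number needed is asymptotic to $(2sL-n\iota)/(C-\iota)$.

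For example, take $\sigma^2=0.01$ and $n=sL$, about half of what marginal regression requires. Then roughly $0.28\,n$ marginal regressions are necessary and sufficient.

**A small budget.** When $t=0$, a point $x<1$ is a barrier exactly when $\delta q(x)\le w(x)$. One can remove coefficients in decreasing order of size for as long as the next one stands out in the marginal regression of the residual. No procedure with $T=o(n)$ gets further.

**A full budget.** When $t=1$, $x^*$ is the smallest minimizer of $x+\delta\log w(x)$. This is the formula of [11] for the linear model, here obtained for every $\pi$ with finite second moment and every sublinear sparsity.

## 3. An Optimal Procedure and a Matching Lower Bound

### 3.1 The procedure

The procedure reads some rows of $X$ and uses the others only through marginal regression. Fix $t_1\in[0,1)$, $\eta>0$ and an integer $k_0$. Split $(X,Y)$ into $(X_1,Y_1)$, with $n_1=\lfloor t_1n\rfloor$ rows, and $(X_2,Y_2)$, with $n_2=n-n_1$ rows. Read $X_1$, at the cost of one marginal regression per row. Let
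$$\Gamma=\{\gamma:\|\gamma\|_0\le2s,\ \|\gamma\|^2\le w(0)\}.$$
Start from $\gamma^{(0)}=0$. Given $\gamma^{(k)}$, compute
$$r=Y_2-X_2\gamma^{(k)},\qquad \hat w_k=\|r\|^2/n_2,\qquad \hat\alpha=\gamma^{(k)}+X_2^Tr/n_2,$$
and set
$$\gamma^{(k+1)}\in\operatorname*{argmin}_{\gamma\in\Gamma}\Big\{n_1\log\|Y_1-X_1\gamma\|^2+\frac{n_2}{\hat w_k}\|\gamma-\hat\alpha\|^2+2(1+\eta)L\|\gamma\|_0\Big\}.\tag{3.1}$$
The first term is omitted when $n_1=0$. Report the iterate $\hat\gamma$ with the smallest $\hat w_k$ among $k\le k_0$.

This uses at most $n_1+k_0+1$ marginal regressions and $k_0+1$ fits. For $t_1=0$ it is a form of iterative hard thresholding [3], close to the successive decoding of Joseph and Barron [10]. As $t_1\to1$ it becomes penalized subset selection.

The guarantee holds for fixed coefficients. Say that a sequence of vectors $\beta$ *has profile $w$* if $|S|/s\to1$ and, for every $x\in[0,1]$, the sum of the squares of all but the $\lfloor xs\rfloor$ largest coordinates in absolute value tends to $w(x)-\sigma^2$.

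**Theorem 2.** *Let $0\le\bar x<x^*(\delta/(1+\eta),t_1)$. There is a $k_0$ such that, for every deterministic sequence $\beta$ with profile $w$, the following hold with probability $1-O(e^{-s})$:*
$$\|\hat\gamma-\beta\|^2\le w(\bar x)-\sigma^2+o(1),\qquad H(\hat\gamma,\beta)\le(1-\bar x+o(1))s.$$

### 3.2 No procedure passes a barrier

For $j\in S$ write $B_j^2=q(\Theta_j)$, with independent uniform variables $\Theta_j$ on $(0,1)$. Given $x_0\in[0,1)$, split $\beta=\beta^++\beta^\circ$, where $\beta^+$ keeps the coordinates with $\Theta_j<x_0$.

**Theorem 3.** *Suppose that $x_0<1$ is a barrier for $(\delta',t)$, for some $\delta'>\delta$. Consider any sequence of procedures with budget (2.1), and let them know $\beta^+$. Let $V$ be the span of the vectors whose fits are requested. Then*
$$\max_{J\subset\{1,\dots,p\}}\|P_V\beta^\circ_J\|\to0\qquad\text{in probability.}$$

The difficulty is adaptivity. A fit in a direction correlated with $\beta^\circ$ makes later marginal regressions more informative, and these can suggest better fits. We look at the first step at which $V$ captures a fixed amount of $\beta^\circ$. At that step, two independent draws from the posterior would share a sizeable set of variables with probability $e^{-o(n)}$. Condition B makes this exponentially unlikely.

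Three ingredients of the proof come from earlier work. These are Gaussian conditioning along adaptive queries [2, 4, 15], the truncated second moment method [14], and the use of the overlap of posterior draws to exclude weak recovery [13]. The additional steps are a covering argument for the subspace $V$ and a likelihood identity that remains approximately valid under adaptive observation.

## 4. Hamming Distance and the Phase Diagram under a Budget

We now use the calibration of [9]. The entries of $X$ have variance $1/n$, the noise has variance $1$, and
$$\beta_j\stackrel{iid}{\sim}(1-\epsilon)\nu_0+\epsilon\nu_\tau,\qquad \epsilon=p^{-\vartheta},\qquad \tau=\sqrt{2r\log p},$$
with $0<\vartheta<1$ and $r>0$. We take $n\sim2\delta s\log(p/s)$. Let $c_*=c_*(\delta,t)$ be the unique solution of
$$\delta\Big\{t\log\Big(1+\frac c\delta\Big)+(1-t)\frac c{c+\delta}\Big\}=1.$$
If $t=0$ and $\delta\le1$ there is no solution, and we set $c_*=\infty$. The left side is less than $c$, so $c_*>1$.

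**Theorem 4.** *Suppose that (2.1) holds and $T,D\ge\log^2p$. Then*
$$\inf_{\hat\beta}E\,H(\hat\beta,\beta)=\begin{cases}(1+o(1))\,p^{1-\vartheta},& r<c_*\vartheta,\\[2pt] p^{1-\frac{(\vartheta+r)^2}{4r}+o(1)},& r>c_*\vartheta.\end{cases}$$

The exponent in the second line is the one found in [9] for much larger $n$. The $\vartheta$–$r$ plane splits into three regions.

- *No Recovery:* $r<c_*\vartheta$.
- *Almost Full Recovery:* $c_*\vartheta<r<(1+\sqrt{1-\vartheta})^2$.
- *Exact Recovery:* $r>\max\{c_*\vartheta,(1+\sqrt{1-\vartheta})^2\}$.

The sample size and the budget affect only the slope $c_*$. For $\delta>1$, the slope falls from $\delta/(\delta-1)$ at $t=0$ to $\delta(e^{1/\delta}-1)$ at $t=1$. As $\delta\to\infty$ both values tend to $1$, and we recover the diagram of [9].

## 5. Proofs

We use Gaussian concentration and two standard facts.

**(F1)** [7] If $G$ is an $N\times k$ standard Gaussian matrix, then $P(\|G\|>\sqrt N+\sqrt k+u)\le e^{-u^2/2}$. If $k\le N$, its smallest singular value is below $\sqrt N-\sqrt k-u$ with probability at most $e^{-u^2/2}$.

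**(F2)** (Sudakov's inequality; see [16, Section 7.4].) A bounded set $K\subset\mathbb R^p$ contains a $\zeta$-net whose cardinality has logarithm at most an absolute constant times $\zeta^{-2}(E\sup_{x\in K}\langle g,x\rangle)^2$, where $g\sim N(0,I)$.

Note that $s=o(n)$ and $L=o(n)$.

### 5.1 Proof of Theorem 1

We deduce the theorem from Theorems 2 and 3.

For the upper bound, $\hat\beta=0$ suffices if $x^*=0$. Otherwise fix $\bar x<x^*$. By lower semicontinuity we can choose $\eta$ and $t_1$ with $\bar x<x^*(\delta/(1+\eta),t_1)$, where $t_1<t$ if $t>0$ and $t_1=0$ if $t=0$. The procedure is then within budget for large $n$.

By the law of large numbers, the limits defining a profile hold for $\beta$ in probability, so Theorem 2 applies. The two losses are bounded by $2+|S|/s$ and $2w(0)+2\|\beta\|^2$. These are uniformly integrable, so the bounds hold in expectation. Now let $\bar x\uparrow x^*$ sufficiently slowly.

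For the lower bound, take $\delta'>\delta$ and $x_0=x^*(\delta',t)$. We may assume that $x_0<1$. Given a procedure, append two requests:

- the fit of the restriction $\hat\beta'$ of $\hat\beta$ to the complement of the support of $\beta^+$;
- the columns in the support of $\hat\beta$, provided $\|\hat\beta\|_0\le4s$.

Condition (2.1) still holds. By Theorem 3,
$$\|\hat\beta-\beta\|^2\ge\|\hat\beta'-\beta^\circ\|^2\ge\|P_V^\perp\beta^\circ\|^2\to w(x_0)-\sigma^2$$
in probability.

If $\|\hat\beta\|_0>4s$, then $H\ge4s-|S|$. Otherwise Theorem 3 shows that the part of $\beta^\circ$ on the support of $\hat\beta$ has norm $o_P(1)$. Since $\pi$ has no atom at zero, this part has $o_P(s)$ nonzero coordinates. In either case $H\ge(1-x_0-o_P(1))s$. Take expectations and let $\delta'\downarrow\delta$. $\square$

### 5.2 Proof of Corollary 2.1

Here $w(x)=\sigma^2+1-x$. The map $x'\mapsto\Phi_t(w(x')/w(x))$ is convex and vanishes at $x$. So Condition B needs to be checked only at $x'=1$. With $u=1-x$, it reads
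$$\delta\Big\{t\log\Big(1+\frac u{\sigma^2}\Big)+(1-t)\frac u{\sigma^2+u}\Big\}\le u.$$
The left side is concave in $u$ and vanishes at $0$. If the inequality fails at $u=1$, it fails for all $u\in(0,1]$, and $x^*=1$. If it holds at $u=1$, then $x^*=0$. This proves the first two claims.

Given $(\beta,Y)$, the statistic $X_j^TY/\|Y\|$ is standard normal for $j\notin S$. For $j\in S$ it is normal with variance at most $1$ and mean
$$\frac{\|Y\|\beta_j}{\sigma^2+\|\beta\|^2}=(1+o_P(1))\operatorname{sgn}(\beta_j)\sqrt{2\delta\iota L}.$$
Thresholding at $\sqrt{2cL}$, with $1<c<\delta\iota$, therefore makes $o(s)$ errors in expectation. $\square$

### 5.3 Proof of Theorem 2

**Two uniform bounds.** Fix a sequence $\alpha_n\to0$. Call $E$ admissible if $E\supset S$ and $|E\setminus S|\le\alpha_ns$. There are $e^{o(n)}$ pairs $I\subset E$ with $E$ admissible. Write $X_{iE}$ for the columns of $X_i$ indexed by $E$, and $z_i$ for the corresponding part of $z$.

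By (F1), with probability $1-O(e^{-s})$,
$$\text{all singular values of }[X_{iE},z_i]/\sqrt{n_i}\text{ are }1+o(1),\tag{5.1}$$
uniformly over admissible $E$. This holds for $i=2$, and for $i=1$ if $t_1>0$. Let $\mathrm{RSS}(I)$ be the residual sum of squares of $Y_1$ on $X_{1I}$. Then (5.1) gives, for $I\subset E$,
$$\mathrm{RSS}(I)=n_1(w_I+o(1)),\qquad w_I=\sigma^2+\|\beta_{I^c}\|^2.$$

Let $F$ be disjoint from $E$, with $f=|F|\le2s$. Let the columns of $O_E$ be an orthonormal basis for the span of $[X_{2E},z_2]$. Put
$$A_1=n_1\log\frac{\mathrm{RSS}(I)}{\mathrm{RSS}(I\cup F)},\qquad A_2=\|O_E^TX_{2F}\|^2,$$
with $A_1=0$ if $n_1=0$. These variables are nonnegative and independent.

Let $\theta=2/(2+\eta)$ and $l=n_1-|I|-f$. The ratio $\mathrm{RSS}(I\cup F)/\mathrm{RSS}(I)$ has the $\mathrm{Beta}(l/2,f/2)$ law. Using $(x-1)^y\le\Gamma(x+y)/\Gamma(x)\le(x+y)^y$ for the gamma function, we get
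$$Ee^{\theta A_1/2}\le\Big(\frac{l+f}{l-\theta n_1-2}\Big)^{f/2}=e^{O(s)}.$$
The matrix $O_E^TX_{2F}$ is standard Gaussian, with both dimensions $O(s)$. Since $\theta<1$, (F1) gives $Ee^{\theta A_2/2}=e^{O(s)}$.

There are at most $(ep/f)^f\le e^{fL+s}$ sets $F$ of size $f$. Markov's inequality and a union bound show that, with probability $1-O(e^{-s})$,
$$A_1+A_2\le(2+\eta)|F|L+o(n)\qquad\text{for all }(E,I,F).\tag{5.2}$$

**One step.** Work on the events (5.1) and (5.2). Suppose that $E=S\cup\operatorname{supp}\gamma^{(k)}$ is admissible, and put $w'=\sigma^2+\|\gamma^{(k)}-\beta\|^2$. The residual $r$ lies in the span of $[X_{2E},z_2]$. Hence
$$\hat w_k=w'+o(1),\qquad\|\hat\alpha_E-\beta\|=o(1),\qquad \frac{n_2}{\hat w_k}\|\hat\alpha_F\|^2=\frac{\|X_{2F}^Tr\|^2}{\|r\|^2}\le A_2.$$

Subtract the constant $n_1\log n_1+(n_2/\hat w_k)\|\hat\alpha_{E^c}\|^2$ from the criterion in (3.1), and divide by $2sL$. For $\gamma\in\Gamma$, let $I=E\cap\operatorname{supp}\gamma$ and $F=\operatorname{supp}\gamma\setminus E$. By (5.2), the normalized criterion is at least
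$$\delta t_1\log w_I+\frac{\delta(1-t_1)}{w'}\Big(\|\gamma_E-\beta\|^2+\|\gamma_F-\hat\alpha_F\|^2\Big)+(1+\eta)\frac{|I|}s+\frac\eta2\frac{|F|}s-o(1).\tag{5.3}$$

Define
$$\Psi(x;w')=\delta t_1\log w(x)+\delta(1-t_1)\frac{w(x)}{w'}+(1+\eta)x.$$
At the vector that keeps the $\lfloor xs\rfloor$ largest coordinates of $\beta$, the normalized criterion equals
$$\Psi(x;w')-\delta(1-t_1)\sigma^2/w'+o(1).$$
This vector lies in $\Gamma$ for large $n$.

Now take $\gamma=\gamma^{(k+1)}$ and $x_{k+1}=\min(1,|I\cap S|/s)$. We have
$$\sigma^2+\|\gamma_E-\beta\|^2\ge w_I\ge w(x_{k+1})-o(1).$$
Comparing (5.3) with the value at the best truncation of $\beta$ yields

- $\Psi(x_{k+1};w')\le\min_x\Psi(x;w')+o(1)$;
- $|F|=o(s)$ and $\|\gamma_F-\hat\alpha_F\|=o(1)$;
- $\sigma^2+\|\gamma_E-\beta\|^2=w(x_{k+1})+o(1)$.

Since $|F|=o(s)$, (5.2) gives $\|\hat\alpha_F\|=o(1)$. Therefore
$$\sigma^2+\|\gamma^{(k+1)}-\beta\|^2=w(x_{k+1})+o(1),$$
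and $\gamma^{(k+1)}$ has $o(s)$ coordinates outside $S$. All error terms are deterministic. So the step can be repeated any fixed number of times, each time with a larger sequence $\alpha_n\to0$.

**The recursion.** Along any subsequence of outcomes in these events on which the $x_k$ converge, the limits satisfy
$$x_0=0,\qquad x_{k+1}\in\operatorname*{argmin}_x\Psi(x;w(x_k)).$$
If $x_k>x_{k-1}$, then $\Psi(x;w(x_k))-\Psi(x;w(x_{k-1}))$ is strictly decreasing in $x$. It follows that $x_{k+1}\ge x_k$. Moreover,
$$\frac{\Psi(x_k;w(x_k))-\Psi(x;w(x_k))}{1+\eta}=\frac\delta{1+\eta}\Phi_{t_1}\Big(\frac{w(x)}{w(x_k)}\Big)-(x-x_k).$$

No point of $[0,\bar x]$ is a barrier for $(\delta/(1+\eta),t_1)$. By compactness, the maximum of the right side over $x\ge x_k$ is bounded away from zero for $x_k\le\bar x$. By uniform continuity, $x_{k+1}\ge x_k+c$ for a constant $c>0$, until $\bar x$ is passed. So $k_0=\lceil1/c\rceil+1$ steps suffice. Choosing the smallest $\hat w_k$ gives the bound on squared error.

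Finally, suppose that $\hat\gamma$ has the correct sign at $ys$ points of $S$. Each other $j\in S$ contributes at least $\beta_j^2$ to the squared error. Thus $w(\min(y,1))\le w(\bar x)+o(1)$, which forces $y\ge\bar x-o(1)$. There are $o(s)$ false selections, and the Hamming bound follows. $\square$

### 5.4 Proof of Theorem 3

**Reductions.** Condition on $\beta^+$ and on the procedure's own randomness. One extra fit lets us replace $Y$ by $Y-X\beta^+$. So we may assume that $Y=X\beta^\circ+\sigma z$. The conditional law $\Pi$ of $\beta^\circ$ has independent coordinates, each nonzero with probability at most $\epsilon$. All bounds below are uniform in the conditioning.

Write $w=w(x_0)$. Since $\Phi_t(y)\ge1-y$, letting $x'\downarrow x_0$ in Condition B gives $q(x_0)\le w/\delta'$. Put $b^2=2w/\delta'$ and
$$\mathcal S=\{x:\|x\|_0\le2s,\ \|x\|_\infty\le b/\sqrt s\}.$$
Let $\mathcal T$ be the set of $a\in\mathcal S$ such that $\sigma^2+\|a\|^2=w+o(1)$ and
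$$\frac{|I|}s\ge\delta'\,\Phi_t\Big(1-\frac{\|a_I\|^2}w\Big)-o(1)\qquad\text{for all }I\subset\operatorname{supp}a.\tag{5.4}$$
Here $o(1)$ denotes a fixed sequence that decreases sufficiently slowly. The law of large numbers gives, uniformly in $I$,
$$\|\beta^\circ_I\|^2\le w-w(\min\{x_0+|I|/s,1\})+o_P(1).$$
Together with Condition B, this shows that $P(\beta^\circ\in\mathcal T)\to1$.

We add $X^TY$ as the first request. Let $\mathcal F_k$ be the information after $k$ requests. Let $U_k$ and $V_k$ be the spans of the vectors used so far in marginal regressions and in fits. Then $Y\in U_k$, $\dim U_k\le T+1$, and $V_{k+1}$ is $\mathcal F_k$-measurable. The total number of requests is $e^{o(n)}$. Define
$$\Delta_k(a)=\max_J\|P_{V_k}a_J\|^2,$$
so that $\Delta_1=0$. We drop the subscript $k$ from $U$ and $V$ when it is fixed.

**Likelihoods.** Let $P_a$ be the law of the data when $\beta^\circ=a$. Let $Q$ be the law under which $Y\sim N(0,wI)$ is independent of $X$. Put
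$$W=P_U^\perp XP_V^\perp,\qquad R(x)=-P_U^\perp XP_Vx.$$
The answers determine $X-W$, and hence $R(x)$. Since $Y\in U$,
$$P_U^\perp(Y-Xx)=R(x)-Wx.$$

Under $Q$, given $\mathcal F_k$, the matrix $W$ is a standard Gaussian map from $V^\perp$ to $U^\perp$. This follows by induction, because each new request reveals one row or one column of $W$ in a basis chosen from the past. For $x\in\mathbb R^p$ and $v>0$, define
$$\Lambda(x,v)=\frac{\phi_v(Y-Xx)}{\phi_w(Y)},\qquad \Lambda_k(x,v)=E_Q[\Lambda(x,v)\mid\mathcal F_k].$$
Integrating out $W$ gives
$$\Lambda_k(x,v)=\frac{\phi_v\big(P_U(Y-Xx)\big)\,\phi_{v+\|P_V^\perp x\|^2}\big(R(x)\big)}{\phi_w(Y)}.\tag{5.5}$$
We abbreviate $\Lambda_k(a,\sigma^2)$ to $\Lambda_k(a)$. This is the density of $P_a$ with respect to $Q$ on $\mathcal F_k$.

We need three lemmas, which are proved in Sections 5.4.1–5.4.3. The first bounds the information about a subset of the variables before anything has been captured.

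**Lemma 1.** *There are constants $M$ and $C_0$, depending only on $w$ and $\sigma$, with the following property. Fix $\kappa,\zeta\in(0,1)$. Uniformly in $a\in\mathcal T$, with $P_a$-probability tending to one, (i) and (ii) hold at every step $k$ with $\Delta_k(a)\le\kappa$.*

*(i) For every $J$ and each $\rho\in\{\zeta,\sqrt\kappa\}$, if $\|P_Va_J\|\le\rho$ then $\|R(a_J)\|\le M\rho\sqrt n$.*

*(ii) For every $I$ with $m=\|a_I\|^2\ge\kappa/4$,*
$$\log\Lambda_k\big(a_I,\sigma^2+\|a_{I^c}\|^2\big)\le\frac n2\Phi_t\Big(1-\frac mw\Big)+C_0\kappa mn+o(n).$$

The second lemma says that a subspace of small dimension can capture only a short list of sets.

**Lemma 2.** *Fix $\zeta>0$, and let $V$ be a subspace with $\log(1+\dim V/s)=o(L)$. There is a family $\mathcal A$ of $e^{o(n)}$ sets with the following property. For every $a\in\mathcal S$, some $I_0\in\mathcal A$ satisfies $I_0\subset\operatorname{supp}a$ and $\|P_Va_J\|\le\zeta$ for all $J$ disjoint from $I_0$.*

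The third says that two hypotheses interact only through their common variables.

**Lemma 3.** *Let $a,a'\in\mathcal T$ and $I=\operatorname{supp}a\cap\operatorname{supp}a'$. Put $c=a_I$, $d=a-c$ and $v=\sigma^2+\|d\|^2$. Let $\mathcal G$ be the event that*
$$\|P_Vd\|\le\zeta,\qquad\|R(d)\|\le M\zeta\sqrt n,\qquad\|R(a)\|,\|R(a')\|,\|R(c)\|\le M\sqrt n.$$
*For all sufficiently small $\zeta$,*
$$E_Q\Big[\frac{\Lambda_k(a)\Lambda_k(a')}{\Lambda_k(c,v)}1_{\mathcal G}\Big]\le e^{\psi(\zeta)n},$$
*where $\psi$ depends only on $(w,\sigma,M)$ and $\psi(\zeta)\to0$ as $\zeta\to0$.*

**The first capture.** Put $\theta=(\delta'/\delta-1)/(4w)$. Fix any $\kappa\in(0,1)$ with $C_0\kappa\le\theta$. Then fix $\zeta\le\sqrt\kappa/2$ so small that Lemma 3 applies and $\psi(\zeta)\le\theta\kappa/8$.

Let $\mathcal H_k$ be the $\mathcal F_k$-measurable set of $a\in\mathcal T$ such that
$$\Delta_k(a)\le\kappa<\Delta_{k+1}(a)$$
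and (i) and (ii) of Lemma 1 hold at step $k$. By Lemma 1,
$$P\big(\max_k\Delta_k(\beta^\circ)>\kappa\big)\le o(1)+\sum_kP(\beta^\circ\in\mathcal H_k).$$
It is therefore enough to show that each term of the sum is exponentially small in $n$.

Apply Lemma 2 to $V_{k+1}$, and assign a set $I_0(a)$ to each $a$ by a fixed rule. If $a\in\mathcal H_k$, some $a_J$ has projection on $V_{k+1}$ longer than $\sqrt\kappa$. Hence
$$\|a_{I_0(a)}\|\ge\sqrt\kappa-\zeta\ge\sqrt\kappa/2.$$
Let $\mathcal P$ be the set of pairs $a,a'\in\mathcal H_k$ with $I_0(a)=I_0(a')$.

The posterior at step $k$ is $\mu(da)=\Lambda_k(a)\Pi(da)/\bar\Lambda$, where $\bar\Lambda=\int\Lambda_k\,d\Pi$. Cauchy–Schwarz over the $e^{o(n)}$ values of $I_0$, followed by Jensen's inequality, gives
$$P(\beta^\circ\in\mathcal H_k)^2\le e^{o(n)}E\big[(\mu\otimes\mu)(\mathcal P)\big].$$
The observations have density $\bar\Lambda$ with respect to $Q$, so $P(\bar\Lambda<e^{-c_1n})\le e^{-c_1n}$ for any $c_1>0$. Consequently
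$$E\big[(\mu\otimes\mu)(\mathcal P)\big]\le e^{-c_1n}+e^{c_1n}\iint E_Q\big[\Lambda_k(a)\Lambda_k(a')1_{\mathcal P}\big]\,\Pi(da)\Pi(da').\tag{5.6}$$

Fix $a,a'\in\mathcal T$, use the notation of Lemma 3, and put $m=\|c\|^2$. On $\mathcal P$, the common support $I$ contains $I_0(a)$. Hence $m\ge\kappa/4$ and $\|P_{V_k}d\|\le\zeta$. Lemma 1(i) then shows that $\mathcal G$ occurs. By Lemma 1(ii) and Lemma 3,
$$E_Q\big[\Lambda_k(a)\Lambda_k(a')1_{\mathcal P}\big]\le\exp\Big\{\frac n2\Phi_t\Big(1-\frac mw\Big)+C_0\kappa mn+\psi(\zeta)n+o(n)\Big\}.$$

For a given $a$ there are at most $4^s=e^{o(n)}$ choices of $I$. For each of them, (5.4) gives
$$\Pi(\operatorname{supp}a'\supset I)\le e^{-L|I|}\le\exp\Big\{-\frac n2\,\frac{\delta'}\delta\,\Phi_t\Big(1-\frac mw\Big)+o(n)\Big\}.$$
Since $\Phi_t(1-m/w)\ge m/w$, the double integral in (5.6) is at most
$$\max_{m\ge\kappa/4}\exp\{-2\theta mn+C_0\kappa mn+\psi(\zeta)n+o(n)\}\le e^{-\theta\kappa n/8+o(n)}.$$
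With $c_1=\theta\kappa/16$, the right side of (5.6) is exponentially small, uniformly in $k$. Since $\kappa$ can be taken arbitrarily small, the theorem follows. $\square$

#### 5.4.1 Proof of Lemma 1

**Part (i).** We first work under $Q$ and fix a vector $x$. When a fit adds a unit direction $f_j$ to $V$, let $g_j=P_U^\perp Xf_j$, where $U$ is taken at that time. Given the past, $g_j\sim N(0,P_U^\perp)$. Summing over the fits up to step $k$, put
$$h_k=\sum_j\langle f_j,x\rangle g_j.$$
Then $R(x)=-P_{U_k}^\perp h_k$ and $\sum_j\langle f_j,x\rangle^2=\|P_{V_k}x\|^2$.

For a unit vector $e$ and $\lambda>0$, the process
$$\exp\{\lambda\langle e,h_k\rangle-\lambda^2\|P_{V_k}x\|^2/2\}$$
is a supermartingale. Apply the maximal inequality to each $e$ in a $1/2$-net of the sphere with at most $5^n$ points. This gives
$$Q\big(\exists k:\ \|P_{V_k}x\|\le\rho,\ \|R(x)\|>M\rho\sqrt n\big)\le5^ne^{-M^2n/8}.$$

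The event $\|Y\|^2\le2wn$ has $P_a$-probability tending to one. On it, $dP_a/dQ\le(w/\sigma^2)^{n/2}e^n$. Choose $M$ large in terms of $w/\sigma^2$, and take a union bound over the two values of $\rho$ and the at most $4^s$ vectors $a_J$. This proves (i).

**Part (ii).** Fix $k$ and $I$. Write
$$c=a_I,\qquad v=\sigma^2+\|a-c\|^2=w-m+o(1),\qquad N=\dim U^\perp,$$
and
$$\kappa_c=\|P_Vc\|^2,\qquad \omega=\sigma^2+\|P_V^\perp a\|^2,\qquad \chi=\langle P_V^\perp a,P_V^\perp c\rangle.$$
If $\Delta_k(a)\le\kappa$, then $\kappa_c\le\min(\kappa,m)$, $\omega=w+O(\kappa)+o(1)$ and $\chi=m+O(\kappa)$. Here and below the implied constants depend only on $w$ and $\sigma$.

Under $P_a$, given $\mathcal F_k$, the matrix $W$ has density proportional to $\phi_{\sigma^2}(R(a)-Wa)$ with respect to the standard Gaussian law. Therefore, on $U^\perp$,
$$Wc\sim N\Big(\frac\chi\omega R(a),\ \Big(m-\kappa_c-\frac{\chi^2}\omega\Big)I\Big).$$
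There are $e^{o(n)}$ pairs $(k,I)$. Gaussian concentration thus gives, simultaneously for all pairs at which $\Delta_k(a)\le\kappa$ and (i) holds,
$$\|Y\|^2=nw+o(n),\qquad\|Y-Xc\|^2=nv+o(n),$$
$$\|P_U^\perp(Y-Xc)\|^2=\Big\|R(c)-\frac\chi\omega R(a)\Big\|^2+N\Big(m-\kappa_c-\frac{\chi^2}\omega\Big)+o(n).$$
By (i), $\|R(a)\|$ and $\|R(c)\|$ are at most $M\sqrt{\kappa n}$. Since $\kappa\le4m$, the last expression equals
$$\|R(c)\|^2+N\Big(\frac{mv}w-\kappa_c\Big)+O(\kappa mn)+o(n).$$

Put $\omega_c=v+m-\kappa_c=w-\kappa_c+o(1)$. Substituting into (5.5),
$$\begin{aligned}\log\Lambda_k(c,v)={}&\frac{n-N}2\log\frac wv+\frac{Nm}{2w}+\frac N2\Big(\log\frac w{\omega_c}-\frac{\kappa_c}v\Big)\\&+\frac{\|R(c)\|^2}2\Big(\frac1v-\frac1{\omega_c}\Big)+O(\kappa mn)+o(n).\end{aligned}$$
The third and fourth terms are $O(\kappa mn)+o(n)$. Also $n-N\le T+1$ and $\log(w/v)\ge m/w-o(1)$. So the first two terms sum to at most $\frac n2\Phi_t(1-m/w)+o(n)$. $\square$

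#### 5.4.2 Proof of Lemma 2

Let $g\sim N(0,P_V)$, and let $\lambda^2=2\log(e+\dim V/s)$. The variances $v_j$ of the coordinates of $g$ are at most $1$ and sum to $\dim V$. Since $\lambda\ge1$,
$$E(|g_j|-\lambda)_+\le\sqrt{v_j}\,e^{-\lambda^2/(2v_j)}\le v_je^{-\lambda^2/2}.$$
Hence
$$E\sup_{x\in\mathcal S}\langle g,x\rangle\le\frac b{\sqrt s}\Big(2s\lambda+\sum_jE(|g_j|-\lambda)_+\Big)\le b\sqrt s\,(2\lambda+1).$$
By (F2), $P_V\mathcal S$ has a $(\zeta/4)$-net with $e^{O(s\lambda^2)}=e^{o(n)}$ points. For each nonzero net point $\gamma$, put
$$A_\gamma=\Big\{j:\ \frac{|\gamma_j|}{\|\gamma\|}\ge\frac\zeta{8b\sqrt s}\Big\}.$$
This set has at most $64b^2s/\zeta^2$ elements.

Given $a\in\mathcal S$, start with $A=\emptyset$. Suppose that some $J$ disjoint from $A$ has $\|P_Va_J\|>\zeta$. Choose a net point $\gamma$ within $\zeta/4$ of $P_Va_J$. Since $\gamma\in V$,
$$\langle\gamma/\|\gamma\|,a_J\rangle\ge\|\gamma\|-\zeta/4\ge\zeta/2.$$
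Because $\|a\|_1\le2b\sqrt s$, the coordinates outside $A_\gamma$ contribute at most $\zeta/4$ to this inner product. Thus $\|a_{J\cap A_\gamma}\|\ge\zeta/4$. Replace $A$ by $A\cup A_\gamma$ and repeat.

Each repetition increases $\|a_A\|^2$ by at least $\zeta^2/16$, and $\|a\|^2\le2b^2$. So there are at most $32b^2/\zeta^2$ repetitions. At the end, put $I_0=A\cap\operatorname{supp}a$. Let $\mathcal A$ consist of all subsets of unions of at most $32b^2/\zeta^2$ sets $A_\gamma$. It has $e^{o(n)+O(s)}=e^{o(n)}$ members. $\square$

#### 5.4.3 Proof of Lemma 3

The support of $d$ is disjoint from those of $c$ and $a'$. Under $Q$, therefore, $Xd$ is independent of $(Y,Xc,Xa')$. Integrating out $Xd$ turns $\Lambda(a,\sigma^2)$ into $\Lambda(c,v)$, and so
$$E_Q\Big[\frac{\Lambda(a,\sigma^2)\Lambda(a',\sigma^2)}{\Lambda(c,v)}\Big]=E_Q\,\Lambda(a',\sigma^2)=1.\tag{5.7}$$
We will condition this identity on $\mathcal F_k$.

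Let $\xi=(\xi_1,\xi_2,\xi_3)$ be a centered Gaussian vector with covariance $\Sigma$. For $y\in\mathbb R^3$, define
$$F(\Sigma,v,y)=E\Big[\frac{\ell_{\sigma^2,1}\,\ell_{\sigma^2,2}}{\ell_{v,3}}\Big],\qquad \ell_{u,i}=\frac{\phi_u(y_i-\xi_i)}{\phi_{u+\Sigma_{ii}}(y_i)}.$$
Choose an $\mathcal F_k$-measurable orthonormal basis of $U^\perp$. Let $y^{(i)}$ be the triple of $i$th coordinates of $R(a),R(a'),R(c)$. Given $\mathcal F_k$, the corresponding triples of coordinates of $Wa,Wa',Wc$ are independent and Gaussian. Their covariance $\Sigma$ is the Gram matrix of $P_V^\perp a,P_V^\perp a',P_V^\perp c$. By (5.5), the identity (5.7) becomes
$$E_Q\Big[\frac{\Lambda_k(a)\Lambda_k(a')}{\Lambda_k(c,v)}\prod_iF(\Sigma,v,y^{(i)})\Big]=1.\tag{5.8}$$
It remains to bound the product from below on $\mathcal G$.

Let $\mathcal K$ be the compact set of pairs $(\Sigma,v)$ such that

- $v\in[\sigma^2,2w]$, and the entries of $\Sigma$ are at most $2w$ in absolute value;
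- $\xi_1-\xi_3$ is uncorrelated with $\xi_2$ and $\xi_3$, and has variance $v-\sigma^2$.

On $\mathcal K$, if $y_1=y_3$, integrating out $\xi_1-\xi_3$ turns $\ell_{\sigma^2,1}$ into $\ell_{v,3}$. Hence $F=E\,\ell_{\sigma^2,2}=1$ in that case.

Writing $\xi=\Sigma^{1/2}g$, with $g$ standard normal, displays $F$ as a Gaussian integral. It is finite exactly when a quadratic form in $g$ is positive definite, and this form does not involve $y$. The condition is open in $(\Sigma,v)$ and holds on $\mathcal K$. Thus, in a neighborhood of $\mathcal K$,
$$\log F=f(\Sigma,v)+y^TA(\Sigma,v)y$$
with continuous $f$ and $A$. On $\mathcal K$ we have $f=0$, and the quadratic form vanishes on the plane $y_1=y_3$. So there $|y^TAy|\le C_1|y_1-y_3|\,\|y\|$ for a constant $C_1$.

On $\mathcal G$ we have $\|P_Vd\|\le\zeta$. Since $d$ is orthogonal to $a'$ and $c$, the three equations defining $\mathcal K$ then hold up to $O(\zeta)$. By compactness, the distance from $(\Sigma,v)$ to $\mathcal K$ tends to zero uniformly as $\zeta\to0$. Uniform continuity gives
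$$\log F\ge-\psi_0(\zeta)(1+\|y\|^2)-C_1|y_1-y_3|\,\|y\|,$$
where $\psi_0(\zeta)\to0$. Also, on $\mathcal G$,
$$\sum_i\|y^{(i)}\|^2\le3M^2n,\qquad\sum_i\big(y^{(i)}_1-y^{(i)}_3\big)^2=\|R(d)\|^2\le M^2\zeta^2n.$$
By Cauchy–Schwarz, the product in (5.8) is at least $e^{-\psi(\zeta)n}$ on $\mathcal G$, where
$$\psi(\zeta)=(1+3M^2)\psi_0(\zeta)+2C_1M^2\zeta.$$
The integrand in (5.8) is nonnegative, so the lemma follows. $\square$

### 5.5 Proof of Theorem 4

Multiply the model by $\sigma=\sqrt{\delta\vartheta/r}$ and rescale the design to unit variance. This gives the model of Section 2, with $\pi=\nu_1$ and $a_n=\sigma\tau/\sqrt n$. The inequality $\delta\{tC+(1-t)\iota\}<1$ is equivalent to $r<c_*\vartheta$. So Corollary 2.1 proves the first case.

Now let $r>c_*\vartheta$, so that $r>\vartheta$. We return to the normalization of Section 4. Write
$$\varrho=\frac{(\vartheta+r)^2}{4r},\qquad\lambda=\frac{\vartheta+r}{2\sqrt r}\sqrt{2\log p}.$$
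Note that $\varrho=\vartheta+(r-\vartheta)^2/(4r)>\vartheta$.

**Lower bound.** Reveal $X$ and every coefficient except $\beta_j$. The $j$th column has norm at most $1$ with probability bounded away from zero. On that event, deciding $\beta_j$ is at least as hard as testing $N(0,1)$ against $N(\tau,1)$ with prior weights $1-\epsilon$ and $\epsilon$. The Bayes test has threshold $\lambda+o(1)$ and error probability $p^{-\varrho+o(1)}$. Sum over $j$.

**Upper bound.** We refine the estimate of Theorem 2 by thresholding, in the manner of the two-stage selectors of [12]. Call an event negligible if its probability is smaller than every power of $1/p$.

Fix a small $\alpha>0$. By (F1) and a union bound, there is an $\alpha'>0$ such that, outside a negligible event,
$$\|X_A^TX_A-I\|\le\alpha/2\qquad\text{for all }|A|\le2\alpha's.\tag{5.9}$$
Outside another negligible event, $\big||S|/s-1\big|\le s^{-1/4}$. Theorem 2, with $\bar x$ close to $1$, then gives $\gamma_0\in\{0,\tau\}^p$ with at most $\alpha's$ errors, again outside a negligible event.

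For $\lceil\log_2p\rceil$ steps, set
$$\gamma_{k+1,j}=\tau\,1\big\{(\gamma_k+X^T(Y-X\gamma_k))_j\ge\lambda\big\}.$$
This is within budget. The vector being thresholded equals
$$\beta+X^Tz+(X^TX-I)(\beta-\gamma_k).$$
Let $h_k$ be the number of errors in $\gamma_k$, and suppose that $h_k\le\alpha's$. Then the last term exceeds $\alpha\tau$ in absolute value in at most $h_k/2$ coordinates. Otherwise, take a set of such coordinates with size in $(h_k/2,h_k]$. Applying (5.9) to its union with the support of $\beta-\gamma_k$ gives a contradiction. Hence $h_{k+1}\le N_\alpha+h_k/2$, where
$$N_\alpha=\#\{j\notin S:(X^Tz)_j\ge\lambda-\alpha\tau\}+\#\{j\in S:\tau+(X^Tz)_j<\lambda+\alpha\tau\}.$$

Given $z$, the coordinates of $X^Tz$ are independent $N(0,\|z\|^2/n)$ and independent of $\beta$. Outside a negligible event, $\|z\|^2/n\le1+\alpha$. For such $z$, the count $N_\alpha$ is binomial with mean at most $p^{1-\varrho+O(\alpha)+o(1)}$. Since $\varrho>\vartheta$, the event $N_\alpha>\alpha's/2$ is negligible when $\alpha$ is small.

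Outside these events, $h_k\le\alpha's$ at every step, and the final estimate has at most $2N_\alpha$ errors. Therefore
$$E\,H(\hat\beta,\beta)\le p^{1-\varrho+O(\alpha)+o(1)}.$$
Since $\alpha$ is arbitrary, the proof is complete. $\square$
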